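\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\mbar}{\overline{m}}
\newcommand{\T}{^{\mathsf T}}

\title{Packing large cliques in graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Yuster asked how many edges can always be packed with edge disjoint $k$-cliques in a graph with $n$ vertices, $m$ edges and independence number two. We prove that this number, $f_k(n,m)$, is at least $\binom n2-m-o(n^2)$ for every fixed $k$. As $k\to\infty$, this is the asymptotic answer at every edge density in $[2/3,1)$. We also prove that the minimum of $f_k(n,m)$ over $m$ has order $n^2\log k/k$. Finally, Yuster showed that $f_k(n,m)\ge(1/4-o(1))n^2$ when $m\le(1/4+\gamma)n^2$ for a suitable $\gamma=\gamma(k)>0$. We prove that the best such $\gamma$ has order $k^{-4/3}$.
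\end{abstract}

\section{Introduction}

For a graph $G$, write $\alpha(G)$ for its independence number, $\nu_k(G)$ for the largest size of a family of edge disjoint $k$-cliques in $G$, and $p_k(G)=\binom k2\nu_k(G)$ for the number of edges in such a family. By Mantel's theorem, an $n$-vertex graph with $\alpha(G)\le2$ has at least $n^2/4-O(n)$ edges, and the minimum is attained by two disjoint cliques of nearly equal size. For this graph, Wilson's theorem~\cite{Wilson} gives $p_k(G)=(1/4-o(1))n^2$ for every fixed $k$. Other graphs with $\alpha(G)\le 2$ have more edges, but their edges may be harder to pack.

For triangles, the two cliques are asymptotically the worst case. Erd{\H o}s conjectured that every two-coloring of the edges of $K_n$ has $(1/12-o(1))n^2$ edge disjoint monochromatic triangles, see~\cite{EFGJL}. Alon and Linial, see~\cite{KS}, proposed the special case in which one color is triangle-free. Tyomkyn settled this case, and Gruslys and Letzter~\cite{GL} then proved the full conjecture.

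\begin{theorem}[Tyomkyn \cite{Tyomkyn}]\label{thm:tyomkyn}
If $G$ is an $n$-vertex graph with $\alpha(G)\le2$, then $p_3(G)\ge(1/4-o(1))n^2$.
\end{theorem}

The problem for general $k$ was posed by Yuster~\cite{Yuster}. Let $f_k(n,m)$ be the minimum of $p_k(G)$ over all graphs $G$ with $n$ vertices, $m$ edges and $\alpha(G)\le2$. Throughout, we write
\[ \mbar=\binom n2-m \qquad\text{and}\qquad \delta=\frac{2\mbar}{n^2}. \]
The complement of $G$ is triangle-free, so $f_k(n,m)$ is defined when $0\le\delta\le1/2$. All $o(\cdot)$ terms refer to $n\to\infty$ with $k$ fixed, and logarithms are natural. Yuster proved that the two cliques are the worst case among graphs with few edges.

\begin{theorem}[Yuster \cite{Yuster}]\label{thm:yuster}
For every $k\ge3$ there is $\gamma>0$ such that $f_k(n,m)\ge(1/4-o(1))n^2$ whenever $m\le(1/4+\gamma)n^2$.
\end{theorem}

He also observed that the restriction on $m$ is necessary, as $f_7(n,m)\le 21n^2/90$ for some $m\approx0.3n^2$. For $k\ge4$ we know of no later progress on $f_k(n,m)$. A lower bound for all $m$ follows from Tur\'an's theorem, since the pairs not covered by a maximal packing contain no clique whose order is the Ramsey number $R(3,k)$. This bound has order $n^2\log k/k^2$.

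Our first result is that one can always pack about as many edges as there are non-edges, however large $k$ is. For large $k$, nothing more can be guaranteed at any edge density in $[2/3,1)$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every fixed $k\ge3$ and every $m$, we have $f_k(n,m)\ge\mbar-o(n^2)$.
\item[(ii)] For every $\delta_0\in(0,1/3]$ and $\eps>0$ there is $k_0$ such that the following holds. If $k\ge k_0$ is fixed and $\delta=\delta_0+o(1)$, then $f_k(n,m)\le\mbar+\eps n^2$ for all large $n$.
\end{enumerate}
\end{theorem}

The second result is uniform in $k$ and $m$. It determines $f_k(n,m)$ up to an absolute constant factor once $\delta$ exceeds a constant multiple of $\log k/k$. It also shows that the bound from Tur\'an's theorem falls short of the true minimum by a factor of order $k$.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that for every $k\ge3$, every sufficiently large $n$ and every $m$,
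\[ c\left(\delta+e^{-8\delta k}\right)n^2\le f_k(n,m)\le C\left(\delta+e^{-c\delta k}\right)n^2. \]
In particular, $\min_m f_k(n,m)=\Theta(n^2\log k/k)$.
\end{theorem}

The third result is a sharp form of Theorem~\ref{thm:yuster}. Let $\gamma_k$ be the supremum of those $\gamma\le1/4$ for which the conclusion of Theorem~\ref{thm:yuster} holds.

\begin{theorem}\label{thm:gamma}
We have $\gamma_k=\Theta(k^{-4/3})$.
\end{theorem}

We work with the fractional version of the problem. Let $\nu_k^*(G)$ be the largest total weight that can be placed on the $k$-cliques of $G$, with nonnegative weights, so that the cliques through any edge have weight at most $1$ in total.

\begin{theorem}[Haxell, R\"odl \cite{HR}]\label{thm:HR}
For fixed $k$, every $n$-vertex graph $G$ satisfies $\nu_k^*(G)\le\nu_k(G)+o(n^2)$.
\end{theorem}

It is convenient to state the dual program in terms of the complement, and to allow repeated vertices. A \emph{$k$-weighting} of a graph $F$ is a symmetric nonnegative matrix $W=(w_{uv})_{u,v\in V(F)}$ such that
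\begin{equation}\label{eq:weighting}
\sum_{1\le i<j\le k}w_{v_iv_j}\ge\binom k2
\end{equation}
for every sequence $v_1,\dots,v_k$ of not necessarily distinct vertices, no two of which are adjacent in $F$. We call the left-hand side of~\eqref{eq:weighting} the \emph{weight} of the sequence. Write $A_F$ for the adjacency matrix of $F$. The inequality behind Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:form}
Let $F$ be a triangle-free graph, let $k\ge 3$, and let $W$ be a $k$-weighting of $F$. Then every probability vector $x$ on $V(F)$ satisfies
\[ x\T Wx\ge x\T A_Fx. \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) assuming Theorem~\ref{thm:form}]
Let $G$ have $n$ vertices, $m$ edges and $\alpha(G)\le2$, and let $F$ be its complement. By linear programming duality, there are nonnegative weights $y_e$ on the edges of $G$, with sum $\nu_k^*(G)$, such that every $k$-clique has weight at least $1$. Put $w_{uv}=\binom k2y_{uv}$ for $uv\in E(G)$, put $w_{uv}=0$ for $uv\in E(F)$, and put $w_{vv}=\binom k2$ for every $v$. Then $W$ is a $k$-weighting of $F$. If $x$ is the uniform probability vector, then $n^2x\T Wx/2=\binom k2(\nu_k^*(G)+n/2)$. By Theorem~\ref{thm:HR},
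\begin{equation}\label{eq:transfer}
p_k(G)\ge\frac{n^2}2\,x\T Wx-o(n^2),\qquad\text{while}\qquad x\T A_Fx=\delta.
\end{equation}
Theorem~\ref{thm:form} now gives $p_k(G)\ge\mbar-o(n^2)$.
\end{proof}

In Section~\ref{sec:symmetrization}, we prove Theorem~\ref{thm:form} by Zykov's symmetrization~\cite{Zykov}, in the continuous form of Motzkin and Straus~\cite{MS}. Symmetrization was combined with Theorem~\ref{thm:HR} for other clique decomposition and packing problems by Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW} and by Balogh and Wigal~\cite{BW}. There it leads to complete multipartite graphs, whereas here it is used to compare two degrees at every vertex. Sections~\ref{sec:main}, \ref{sec:order} and~\ref{sec:gamma} contain the proofs of Theorems~\ref{thm:main}(ii), \ref{thm:order} and~\ref{thm:gamma}. In Section~\ref{sec:conclusion}, we show that the analog of Theorem~\ref{thm:tyomkyn} fails already for $k=6$, and we list the cases that remain open.

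\section{Symmetrization}\label{sec:symmetrization}

Let $W$ be a $k$-weighting of $F$. For real vectors $g,h$ on $V(F)$, define the symmetric bilinear form
\[ Q(g,h)=\sum_{u,v}(w_{uv}-1)g_uh_v, \]
and write $Q(g)=Q(g,g)$. Note that $Q(g,h)=g\T Wh-1$ for probability vectors.

\begin{lemma}\label{lem:average}
Let $g_1,\dots,g_k$ be probability vectors supported in one independent set of $F$, and let $g$ be their average. Then
\[ \sum_{i<j}Q(g_i,g_j)\ge0,\qquad Q(g)\ge0,\qquad\text{and}\qquad\sum_{i=1}^kQ(g_i)\le k^2Q(g). \]
\end{lemma}

\begin{proof}
For the first inequality, choose each $v_i$ independently with distribution $g_i$, and take expectations in~\eqref{eq:weighting}. The second is the first applied to $k$ copies of $g$. The third follows from the first and the identity $k^2Q(g)=\sum_iQ(g_i)+2\sum_{i<j}Q(g_i,g_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
Write $A=A_F$. Choose a probability vector $x$ minimizing $x\T(W-A)x$, and suppose for a contradiction that the minimum is negative. Let $X$ be the support of $x$.

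The entries of $(W-A)x$ indexed by $X$ are all equal. Indeed, otherwise moving a little mass from a vertex of $X$ with a larger entry to one with a smaller entry would decrease $x\T(W-A)x$. The common value is $x\T(W-A)x<0$, so
\begin{equation}\label{eq:pointwise}
(Wx)_v<(Ax)_v\qquad\text{for every }v\in X.
\end{equation}
Choose $y\in X$ with $\Delta:=(Ax)_y$ as large as possible. By~\eqref{eq:pointwise}, $\Delta>0$. The set $U=N_F(y)\cap X$ has mass $\Delta$, and it is independent because $F$ is triangle-free. Apply the second inequality of Lemma~\ref{lem:average} to the restriction of $x/\Delta$ to $U$. Using also that $W$ is nonnegative, we obtain
\[ \Delta^2\le\sum_{u,v\in U}w_{uv}x_ux_v\le\sum_{v\in U}x_v(Wx)_v<\sum_{v\in U}x_v(Ax)_v\le\Delta^2, \]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:main}

All our examples are complements of blow-ups, like the pentagon coloring of Jacobson in~\cite{EFGJL}.

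\begin{lemma}\label{lem:blowup}
Let $H$ be a triangle-free graph, $W$ a $k$-weighting of $H$, and $x$ a probability vector on $V(H)$. For every $n$ there is an $n$-vertex graph $G$ with $\alpha(G)\le2$ such that
\[ e(\overline G)=\frac{n^2}2\,x\T A_Hx+O(n)\qquad\text{and}\qquad p_k(G)\le\frac{n^2}2\,x\T Wx+O(n). \]
Moreover, if $n$ is large and $x\T A_Hx=\delta+n^{-1/2}$, then $f_k(n,m)\le n^2x\T Wx/2+O(n^{3/2})$. The implied constants and the required size of $n$ depend only on $H$, $W$ and $k$.
\end{lemma}

\begin{proof}
Partition $n$ vertices into sets $V_v$, $v\in V(H)$, with $\bigl||V_v|-x_vn\bigr|\le1$. Let the non-edges of $G$ be the pairs between $V_u$ and $V_v$ for $uv\in E(H)$. Then $\alpha(G)\le2$, and $e(\overline G)$ is as stated. Give weight $w_{uv}$ to every edge of $G$ with one end in $V_u$ and the other in $V_v$, where $u=v$ is allowed. By~\eqref{eq:weighting}, every $k$-clique of $G$ has weight at least $\binom k2$. Hence $p_k(G)$ is at most the total weight, which is at most $n^2x\T Wx/2+O(n)$.

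In the last statement, $e(\overline G)=\mbar+n^{3/2}/2+O(n)$. Add $O(n^{3/2})$ edges to $G$ so that it has exactly $m$ edges. This preserves $\alpha(G)\le2$, and each new edge increases $p_k(G)$ by at most $\binom k2$.
\end{proof}

For an $N$-vertex graph $H$, let $\delta_H=2e(H)/N^2$. If $H$ is triangle-free, then its neighborhoods are independent, so $\delta_H\le\alpha(H)/N$. Equality holds for the Andr\'asfai graphs~\cite{Andrasfai}, which are $i$-regular triangle-free graphs on $3i-1$ vertices with independence number $i$. Below density $1/3$ we use the following result.

\begin{theorem}[Brandt \cite{Brandt}, see also \cite{LPR}]\label{thm:brandt}
For every $s\in(0,1/3]$ and $\xi>0$ there is a triangle-free graph $H$, on $N$ vertices say, with $\delta_H\ge s-\xi$ and $\alpha(H)\le(s+\xi)N$.
\end{theorem}

Fix $\delta_0\in(0,1/3]$ and $\eps>0$. Choose $\theta\in(0,1)$ so small that
\begin{equation}\label{eq:theta}
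\frac{(1+\theta)\delta_0}{1-\theta}+\theta<\delta_0+\eps.
\end{equation}
There is a triangle-free graph $H$ on some number $N$ of vertices such that
\[ \delta_0<\delta_H\le\alpha(H)/N\le(1+\theta)\delta_0. \]
For $\delta_0<1/3$ this follows from Theorem~\ref{thm:brandt} with $s$ slightly larger than $\delta_0$. For $\delta_0=1/3$ we take a large Andr\'asfai graph.

Obtain $H'$ from $H$ by adding an isolated vertex $o$. Put $z_o=\theta$, and put $z_v=(1-\theta)/\alpha(H)$ for $v\in V(H)$. Thus the sum of $z$ over any independent set of $H'$ is at most $1$. Let $L=\max_v1/z_v$. For $k>L$, let $W$ be the diagonal matrix with
\[ w_{vv}=\frac{k}{(k-L)z_v}. \]

\begin{claim}
The matrix $W$ is a $k$-weighting of $H'$.
\end{claim}

\begin{proof}
Consider a sequence of $k$ pairwise non-adjacent vertices in which $v$ occurs $k_v$ times. By the Cauchy--Schwarz inequality, $\sum_vk_v^2/z_v\ge k^2$. So the weight of the sequence is
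\[ \frac{k}{2(k-L)}\sum_v\frac{k_v^2-k_v}{z_v}\ge\frac{k(k^2-Lk)}{2(k-L)}=\frac{k^2}2. \qedhere \]
\end{proof}

For large $n$ we have $\delta_0/(1+\theta)<\delta+n^{-1/2}<\delta_H$ and, more precisely, $\delta+n^{-1/2}\to\delta_0$. Define $\tau\in(0,1)$ by $(1-\tau)^2\delta_H=\delta+n^{-1/2}$. Then $1-\tau\ge(1-\tau)^2\ge1/(1+\theta)-o(1)$, so $\tau\le\theta$ for large $n$. Put $x_o=\tau$, and put $x_v=(1-\tau)/N$ for $v\in V(H)$. We have $x\T A_{H'}x=\delta+n^{-1/2}$ and
\[ x\T Wx=\frac k{k-L}\left(\frac{(1-\tau)^2\alpha(H)}{(1-\theta)N}+\frac{\tau^2}\theta\right)\le\frac k{k-L}\left(\frac{(1+\theta)\delta_0}{1-\theta}+\theta\right). \]
Since $L$ does not depend on $k$, by~\eqref{eq:theta} this is at most $\delta_0+\eps$ for all large $k$. Lemma~\ref{lem:blowup} gives $f_k(n,m)\le\mbar+\eps n^2/2+o(n^2)$, which completes the proof.

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

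We need two results on the independence number of triangle-free graphs.

\begin{theorem}[Shearer \cite{Shearer}]\label{thm:shearer}
Let $D\ge e$. Every triangle-free graph with $N$ vertices and average degree at most $D$ has an independent set of size at least $N(\log D-1)/D$.
\end{theorem}

\begin{theorem}[Kim \cite{Kim}]\label{thm:kim}
There is $c_1>0$ such that, for every large $k$, some triangle-free graph on at least $c_1k^2/\log k$ vertices has independence number at most $k/4$.
\end{theorem}

We begin with the lower bound.

\begin{claim}\label{clm:sample}
Let $F$ be triangle-free, let $W$ be a $k$-weighting of $F$, and let $x$ be a probability vector with $x\T A_Fx=\delta$. Then $x\T Wx\ge e^{-8(\delta k+1)}/12$.
\end{claim}

\begin{proof}
Let $q=x\T Wx$, $t=\delta k+1$ and $M=\lceil ke^{8t}\rceil$. Choose $v_1,\dots,v_M$ independently with distribution $x$. Define a graph $F'$ on $\{1,\dots,M\}$ by joining $i$ and $j$ when $v_iv_j\in E(F)$. This graph is triangle-free. Call $i$ \emph{good} if
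\[ d_{F'}(i)\le4\delta M\qquad\text{and}\qquad\sum_{j\ne i}w_{v_iv_j}\le4qM. \]
By Markov's inequality, each $i$ is good with probability at least $1/2$. Fix an outcome with at least $M/2$ good indices.

Let $D=4tM/k$, so that $D\ge4\delta M$ and $D\ge e^{8t+1}$. By Theorem~\ref{thm:shearer}, the good indices contain an independent set of $F'$ of size at least
\[ \frac M2\cdot\frac{8t}{D}=k. \]
Choose $k$ indices from this set. The corresponding sequence of vertices satisfies~\eqref{eq:weighting}, and its weight is at most $k\cdot4qM/2$. Therefore $q\ge(k-1)/(4M)\ge e^{-8t}/12$.
\end{proof}

The lower bound in Theorem~\ref{thm:order} follows from~\eqref{eq:transfer}, Theorem~\ref{thm:form} and Claim~\ref{clm:sample}. The error $o(n^2)$ is absorbed for large $n$, since $e^{-8\delta k}\ge e^{-4k}$.

For the upper bound, put $c_2=\min\{1/240,c_1/10\}$, and let $t_0$ be a large absolute constant. As $f_k(n,m)\le n^2/2$, the bound holds for a suitable $C$ when $\delta\ge1/4$ or $\delta k\le t_0$. So assume that $\delta<1/4$ and $\delta k>t_0$. In particular, $k$ is large.

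\begin{claim}\label{clm:H}
There is a triangle-free graph $H$ on some number $N$ of vertices, with $N$ bounded in terms of $k$, such that
\[ \alpha(H)\le k/4,\qquad\delta_H\le\delta,\qquad\text{and}\qquad k/N\le\delta+e^{-c_2\delta k}. \]
\end{claim}

\begin{proof}
Let $t=\delta k$. If $t\ge(\log k)/c_1$, take the graph from Theorem~\ref{thm:kim}. It satisfies $\delta_H\le\alpha(H)/N\le k/N\le\delta$.

Otherwise $e^{c_2t}\le k^{1/10}$. Let $N=\lceil ke^{c_2t}\rceil$, $p=\delta/12$ and $a=\lceil k/4\rceil$, and consider the binomial random graph on $2N$ vertices with edge probability $p$. Its expected number of edges is at most $\delta N^2/6$. Its expected number of triangles is at most
\[ (2Np)^3\le(te^{c_2t})^3\le c_1^{-3}k^{3/10}\log^3k\le N/10. \]
Since $N\le2ke^{c_2t}$ and $a-1\ge k/5$, its expected number of independent sets of size $a$ is at most
\[ \left(\frac{2eN}a\,e^{-p(a-1)/2}\right)^a\le\left(16e\cdot e^{c_2t-t/120}\right)^a\le\frac1{10}. \]
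By Markov's inequality, some outcome has at most $\delta N^2/2$ edges, at most $N$ triangles, and no independent set of size $a$. Delete a set of exactly $N$ vertices meeting every triangle. The remaining graph has the required properties.
\end{proof}

Let $H'$ be the disjoint union of this graph $H$ and one edge $o_1o_2$. Let $W$ be the diagonal matrix with entries $6$ at $o_1$ and $o_2$, and $2k$ at the vertices of $H$.

To see that $W$ is a $k$-weighting of $H'$, consider a sequence of $k$ pairwise non-adjacent vertices. It uses at most one of $o_1$ and $o_2$. If that vertex occurs at least $k/2$ times, then the weight is at least $6k(k-2)/8\ge\binom k2$. Otherwise at least $k/2$ terms lie in $H$, and they take at most $k/4$ values. Then at least $k/4$ pairs of these terms are equal, so the weight is at least $k^2/2$.

Give mass $\tau$ to each of $o_1,o_2$, and mass $(1-2\tau)/N$ to each vertex of $H$. For the resulting vector $x$,
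\[ x\T A_{H'}x=(1-2\tau)^2\delta_H+2\tau^2. \]
This is at most $\delta$ at $\tau=0$, and equals $1/2$ at $\tau=1/2$. So we may choose $\tau\in[0,1/2]$ to make it $\delta+n^{-1/2}$. Then
\[ x\T Wx\le\frac{2k}N+12\tau^2\le8\delta+2e^{-c_2\delta k}+o(1). \]
For a given $k$ there are only finitely many choices of $H'$, so Lemma~\ref{lem:blowup} gives the upper bound uniformly in $m$.

It remains to minimize over $m$. Comparing $\delta$ with $\log k/(16k)$ shows that
\[ \delta+e^{-8\delta k}\ge\min\left\{\frac{\log k}{16k},\,k^{-1/2}\right\}=\frac{\log k}{16k}. \]
In the other direction, for large $k$ we choose $m$ with $\delta=\log k/(c_2k)+o(1)$, and for bounded $k$ we use $f_k(n,m)\le n^2/2$. This completes the proof.

\section{Proof of Theorem~\ref{thm:gamma}}\label{sec:gamma}

The lower bound rests on the following lemma. It says that if the average weight inside an independent set is close to $1$, then any other vertex has average weight nearly $1$ or more to its non-neighbors in that set.

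\begin{lemma}\label{lem:apex}
Let $k\ge4$, and let $W$ be a $k$-weighting of $F$. Let $f$ be a probability vector supported in an independent set $U$, and put $\eps=Q(f)$. Let $y\notin U$, let $\varphi$ be the $f$-mass of $N_F(y)$, and let $\theta=1-\varphi$. Then
\begin{enumerate}
\item[(i)] $(Wf)_y\ge\theta-1/k-k^2\eps$;
\item[(ii)] if $\varphi\le1/4$, then $(Wf)_y\ge\theta-(3k+2k^2\varphi)\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:average}, $Q$ is nonnegative on probability vectors supported in $U$. In particular $\eps\ge0$, so we may assume that $\theta\ge1/k$. Let $g$ be the restriction of $f/\theta$ to $U\setminus N_F(y)$. Apply the first inequality of Lemma~\ref{lem:average} to the unit mass at $y$ and $k-1$ copies of $g$. It gives $(Wg)_y\ge1-(k-2)Q(g)/2$. As $f\ge\theta g$ entrywise,
\begin{equation}\label{eq:apex}
(Wf)_y\ge\theta-\frac k2\,\theta\,Q(g).
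\end{equation}

For (i), let $j=\lfloor\theta k\rfloor\ge\theta k/2$. Since $kf\ge jg$ entrywise, $f$ is the average of $k$ probability vectors supported in $U$, of which $j$ are equal to $g$. Lemma~\ref{lem:average} gives $jQ(g)\le k^2\eps$. Hence $\theta Q(g)\le2k\eps$, and (i) follows from~\eqref{eq:apex}.

For (ii), let $j=\lfloor\varphi k\rfloor+1$ and $\psi=j/k$, so that $\varphi<\psi\le1/2$. Write $f=(1-\psi)g+\psi h$, where $h$ is a probability vector supported in $U$. Apply the third inequality of Lemma~\ref{lem:average} to $k-j$ copies of $g$ and $j$ copies of $h$. After dividing by $k$, we get
\[ k\eps\ge(1-\psi)Q(g)+\psi Q(h)=\eps+\psi(1-\psi)Q(h-g). \]
It follows that $\psi^2Q(h-g)\le2\psi k\eps=2j\eps$. Now $g=f-\psi(h-g)$, and
\[ g'=f+\psi(h-g)=(1-2\psi)g+2\psi h \]
is a probability vector supported in $U$. Therefore
\[ Q(g)\le Q(g)+Q(g')=2\eps+2\psi^2Q(h-g)\le(2+4j)\eps\le(6+4k\varphi)\eps, \]
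and (ii) follows from~\eqref{eq:apex}.
\end{proof}

Let $k\ge100$ and $\beta=10^{-4}k^{-4/3}$. Let $F$ be an $n$-vertex triangle-free graph, let $x$ be the uniform probability vector on $V(F)$, and suppose that $\delta=x\T A_Fx\ge1/2-\beta$. The \emph{mass} of a set of vertices is now its size divided by $n$.

\begin{claim}\label{clm:structure}
There is a partition $V(F)=U_1\cup U_2\cup S$ in which $U_1$ and $U_2$ are independent sets of mass at least $0.4$, and $S$ has mass $s\le62\beta$. Moreover, every $y\in S$ has the following properties.
\begin{enumerate}
\item[(a)] The set $(U_1\cup U_2)\setminus N_F(y)$ has mass at least $0.58$.
\item[(b)] For some $i\in\{1,2\}$, the set $U_i\setminus N_F(y)$ has mass at least $1/2-12\sqrt\beta$, and $|U_i\cap N_F(y)|\le15\sqrt\beta\,|U_i|$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $d_v=d_F(v)/n$. Since $d_u+d_v\le1$ for every edge $uv$, we have $\sum_vx_vd_v^2\le\delta/2$. Hence
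\[ \sum_vx_v\left(d_v-\frac12\right)^2\le\frac14-\frac\delta2\le\frac\beta2. \]
Let $S=\{v:d_v\le0.41\}$. Then $s\le\beta/(2\cdot0.09^2)\le62\beta\le0.01$, which also gives (a) for any partition of $V(F)\setminus S$ into $U_1$ and $U_2$. The graph $F-S$ has minimum degree greater than $0.4n$. By the theorem of Andr\'asfai, Erd{\H o}s and S\'os~\cite{AES}, a triangle-free graph whose minimum degree exceeds $2/5$ of its order is bipartite. Let $U_1,U_2$ be the two classes of $F-S$. Their masses $u_1,u_2$ exceed $0.4$.

The number of edges between $U_1$ and $U_2$ is at least $(\delta/2-0.41s)n^2\ge(1/4-26\beta)n^2$. Thus $u_i(1-u_i)\ge1/4-26\beta$, so $u_i\ge1/2-6\sqrt\beta$ for both $i$. Also, at most $26\beta n^2$ pairs in $U_1\times U_2$ are non-adjacent. There is no edge between $U_1\cap N_F(y)$ and $U_2\cap N_F(y)$, so one of these sets has mass at most $6\sqrt\beta$. This gives (b).
\end{proof}

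\begin{claim}\label{clm:half}
Every $k$-weighting $W$ of $F$ satisfies $x\T Wx\ge1/2$.
\end{claim}

\begin{proof}
Let $u_i$ be the mass of $U_i$, let $g_i$ be the uniform probability vector on $U_i$, and let $\eps=\max\{Q(g_1),Q(g_2)\}$. For $y\in S$, put $\omega_y=u_1(Wg_1)_y+u_2(Wg_2)_y$. Both $Q(g_i)$ are nonnegative, and $u_1^2+u_2^2\ge(1-s)^2/2\ge1/2-s$. Therefore
\begin{equation}\label{eq:split}
x\T Wx\ge\sum_{i=1}^2u_i^2\bigl(1+Q(g_i)\bigr)+2\sum_{y\in S}x_y\omega_y\ge\frac12+0.16\,\eps+2\sum_{y\in S}x_y\left(\omega_y-\frac12\right).
\end{equation}

First suppose that $k^2\eps\le0.07$. By Lemma~\ref{lem:apex}(i) and Claim~\ref{clm:structure}(a), every $y\in S$ satisfies $\omega_y\ge0.58-1/k-k^2\eps\ge1/2$. The claim then follows from~\eqref{eq:split}.

Now suppose that $k^2\eps>0.07$, so that $12\sqrt\beta\le172k^2\sqrt\beta\,\eps$. By Lemma~\ref{lem:apex}(ii) and Claim~\ref{clm:structure}(b), every $y\in S$ satisfies
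\[ \omega_y\ge\frac12-12\sqrt\beta-\left(3k+30k^2\sqrt\beta\right)\eps\ge\frac12-\left(3k+202k^2\sqrt\beta\right)\eps. \]
Substituting this and $s\le62\beta$ into~\eqref{eq:split} gives
\[ x\T Wx\ge\frac12+\left(0.16-372\,k\beta-25048\,k^2\beta^{3/2}\right)\eps\ge\frac12, \]
as $k\beta\le10^{-4}$ and $k^2\beta^{3/2}=10^{-6}$.
\end{proof}

If $m\le(1/4+\beta/3)n^2$ and $n$ is large, then $\delta\ge1/2-\beta$. By~\eqref{eq:transfer} and Claim~\ref{clm:half}, it follows that $\gamma_k\ge10^{-4}k^{-4/3}/3$ for $k\ge100$. For $k<100$, averaging~\eqref{eq:weighting} over subsequences shows that every $k$-weighting is a $100$-weighting, so the bound for $k=100$ applies. This proves the lower bound on $\gamma_k$.

For the upper bound we may assume that $k\ge60^3$, as $\gamma_k\le1/4$. Put
\[ r=\lceil k^{1/3}\rceil,\qquad\varphi=\frac rk,\qquad\kappa=\frac{2k}{r^2},\qquad s=10k^{-4/3}. \]
Let $H$ be the five-cycle $y\,a_1\,b_0\,a_0\,b_1$. Its maximal independent sets are
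\[ \{a_0,a_1\},\quad\{b_0,b_1\},\quad\{a_1,b_1\},\quad\{y,a_0\},\quad\{y,b_0\}. \]
Define a symmetric matrix $W$ as follows. For $i,j\in\{0,1\}$, let
\[ w_{a_ia_j}=w_{b_ib_j}=1+2\kappa\,ij-\frac{\kappa(2r-1)}{k-1}(i+j)+\frac4{k-1}. \]
Let $w_{a_1b_1}=1$ and $w_{yy}=2k$, and let all remaining entries be $0$.

\begin{claim}\label{clm:pentagon}
The matrix $W$ is a $k$-weighting of $H$.
\end{claim}

\begin{proof}
A sequence with $\ell$ copies of $a_1$ and $k-\ell$ copies of $a_0$ has weight
\begin{equation}\label{eq:square}
\binom k2+\kappa\ell(\ell-1)-\kappa(2r-1)\ell+2k=\binom k2+\kappa(\ell-r)^2,
\end{equation}
and the same holds for $b_1$ and $b_0$. Taking $\ell=k$ shows that $w_{a_1a_1}=w_{b_1b_1}\ge1$, so~\eqref{eq:weighting} also holds on $\{a_1,b_1\}$. We have $w_{a_0a_0}=(k+3)/(k-1)$ and $w_{a_0a_1}\ge1-4k/(r(k-1))\ge0$. Thus $W$ is nonnegative.

Finally, take $\ell$ copies of $y$ and $k-\ell$ copies of $a_0$; the case of $b_0$ is the same. For $\ell\le1$, the weight is at least $(k+3)(k-2)/2\ge\binom k2$. For $\ell\ge2$, it is at least
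\[ \binom{k-\ell}2+2k\binom\ell2\ge\binom{k-\ell}2+k\ell\ge\binom k2. \qedhere \]
\end{proof}

Let $f$ give mass $1-\varphi$ to $a_0$ and mass $\varphi$ to $a_1$. In a sequence of $k$ independent samples from $f$, the number $\ell$ of copies of $a_1$ has mean $r$ and variance at most $r$. Taking expectations in~\eqref{eq:square}, we get
\[ 0\le Q(f)\le\frac{\kappa r}{\binom k2}=\frac4{r(k-1)}\le5k^{-4/3}. \]
Note also that $\varphi^2\le4k^{-4/3}$ and $3ks\le1/2$. Define a probability vector $x$ on $V(H)$ by
\[ x_y=s,\qquad x_{a_0}=x_{b_0}=\frac{(1-s)(1-\varphi)}2,\qquad x_{a_1}=x_{b_1}=\frac{(1-s)\varphi}2. \]
Then
\[ x\T Wx=\frac{(1-s)^2}2\left(1+Q(f)+\varphi^2\right)+2ks^2\le\frac12-s+3ks^2+\frac92k^{-4/3}\le\frac12-\frac12k^{-4/3}, \]
while
\[ x\T A_Hx\ge\frac{(1-s)^2(1-\varphi^2)}2\ge\frac12-s-\frac{\varphi^2}2\ge\frac12-12k^{-4/3}. \]
Lemma~\ref{lem:blowup} gives graphs $G$ with $\alpha(G)\le2$ such that
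\[ e(G)\le\left(\frac14+6k^{-4/3}\right)n^2+O(n)\qquad\text{and}\qquad p_k(G)\le\left(1-k^{-4/3}\right)\frac{n^2}4+O(n). \]
Hence $\gamma_k\le6k^{-4/3}$, which completes the proof.

\section{Concluding remarks}\label{sec:conclusion}

By Yuster's example, the bound $(1/4-o(1))n^2$ of Theorem~\ref{thm:tyomkyn} does not extend to $k=7$. In fact it already fails for $k=6$. Let $85$ divide $n$, and take cliques $V_1,\dots,V_5$ whose sizes are $n/85$ times $18,18,14,21,14$. Join $V_i$ completely to $V_{i+1}$, with indices modulo $5$. The resulting graph $G$ has $\alpha(G)=2$.

Give the edges inside $V_1,\dots,V_5$ the weights $2,2,3,2,3$, respectively. Give the edges between $V_1$ and $V_2$ weight $1/3$, and all other edges weight $0$. A $6$-clique lies in two consecutive parts, so for some $0\le j\le6$ its weight is
\[ 2\binom j2+3\binom{6-j}2\qquad\text{or}\qquad2\binom j2+2\binom{6-j}2+\frac{j(6-j)}3. \]
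Both expressions are at least $15$ for every such $j$. Therefore $p_6(G)$ is at most the total weight, and
\[ p_6(G)\le\left(2\cdot18^2+3\cdot14^2+21^2+\frac{18^2}3\right)\frac{n^2}{85^2}=\frac{21}{85}n^2<\frac{n^2}4. \]
The same weights work for every $k\ge6$, by averaging over the $6$-cliques inside a $k$-clique. Thus only $k=4$ and $k=5$ are left. We expect the bound $(1/4-o(1))n^2$ to hold in both cases, but we have not proved this.

Two questions also remain for large $k$. Blow-ups of the Andr\'asfai graphs, with the diagonal weights of Section~\ref{sec:main}, show that Theorem~\ref{thm:main}(i) is asymptotically sharp at each density $\delta=i/(3i-1)$ as well. For the other values of $\delta\in(1/3,1/2)$, we have determined $f_k(n,m)$ only up to a constant factor. We also do not know the constant in the exponent in Theorem~\ref{thm:order}. Our two bounds on it come from Shearer's theorem and from random graphs, and these leave a similar gap for the independence number of sparse triangle-free graphs.

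\end{document}
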